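\documentclass[11pt,letterpaper]{amsart}
\usepackage{fullpage,amssymb,enumitem}
\newcommand{\p}{\mathfrak p}
\renewcommand{\o}{\mathfrak o}
\renewcommand{\a}{\mathfrak a}
\renewcommand{\b}{\mathfrak b}
\newcommand{\HH}{\mathfrak H}
\newcommand{\JJ}{\mathfrak J}
\newcommand{\bJ}{\mathbf J}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cU}{\mathcal U}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cA}{\mathcal A}
\newcommand{\sP}{\mathsf P}
\newcommand{\su}{\mathsf u}
\newcommand{\sd}{\mathsf d}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ph}{ph}
\DeclareMathOperator{\cInd}{c-Ind}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
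\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title{The Langlands-Shahidi method for Siegel Levi subgroups via types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In odd residual characteristic, we evaluate the local coefficient of every supercuspidal representation of the Siegel Levi subgroup of $GL_{2n}$, $U_{n,n}$ or $Sp_{2n}$ in terms of its Bushnell-Kutzko type. Nothing is assumed about the endo-class or about tameness. If the endo-class is not conjugate self-dual, the answer is a closed formula involving a single value of the Bessel function of the type. Otherwise it is a monomial times a level zero local coefficient of a unitary group. This yields the Asai, exterior square and symmetric square factors, and the Plancherel constant.
\end{abstract}
\maketitle

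\section{Introduction}
In what follows $F$ is a non-archimedean local field of odd residual characteristic $p$, and $\psi$ is an additive character of $F$ of level one. Let $E$ be $F\times F$, a quadratic field extension of $F$, or $F$ itself. Let $a\mapsto\bar a$ be its standard involution (trivial if $E=F$), and put $\psi_E=\psi\circ\Tr_{E/F}$ and $\epsilon=2/[E:F]$. The group $G=GL_n(E)$ is the Siegel Levi subgroup of $GL_{2n}(F)$, $U_{n,n}$ or $Sp_{2n}(F)$, respectively. Let $\pi$ be an irreducible supercuspidal representation of $G$; after an unramified twist we may take it to be unitary. With the normalization of Section~\ref{LS}, its local coefficient $C_\psi(s,\pi)$ equals
\begin{equation}\label{gammas}
\gamma(s,\pi_1\times\pi_2,\psi),\qquad \gamma(s,\pi,\mathrm{As},\psi),\qquad \gamma(s,\pi,\psi)\gamma(2s,\pi,\wedge^2,\psi)
\end{equation}
in the three cases, the second up to a power of the Langlands constant \cite{Sh84,Sh90,Lo}.

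Jo and Krishnamurthy \cite{JK} computed the first of these from types, assuming that $\pi_1$ and $\check\pi_2$ contain the same simple character. They expected this assumption to be removable, and they proposed the Siegel Levi subgroup of a classical group as a further case. We settle both points for $p\neq2$.

To the simple character of $\pi$ we attach a monic polynomial $\sP\in E[T]$ of degree $n$, with companion matrix $\beta$. This also puts the extended maximal simple type $(\bJ,\Lambda)$ of $\pi$ in generic position, so that it has a Bessel function $\cJ$. Write
\[
\sP^\sharp(T)=(-1)^n\bar\sP(-T),\qquad \|g\|=|N_{E/F}\det g|^{1/[E:F]},\qquad \ph z=z/|z|.
\]
If the endo-class of $\pi$ is not conjugate self-dual, we prove (Theorem~\ref{main1}) that $\nu=\epsilon^{-1}\sP^\sharp(\beta)$ lies in $\bJ$, that $\cJ(\nu)\neq0$, and that
\begin{equation}\label{A}
C_\psi(s,\pi)=c\,\|\nu\|^{-s}\;\mathfrak g(Q)\;\psi_E(n\tr\beta)\;\ph\cJ(\nu)^{-1}.
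\end{equation}
Here $\mathfrak g(Q)$ is the fourth root of unity attached to an explicit quadratic form over the residue field. If the endo-class is conjugate self-dual and non-trivial, we prove (Theorem~\ref{main2}) that
\begin{equation}\label{B}
C_\psi(s,\pi)=c\,\|\nu\|^{-s}\;\zeta\;\omega_{\pi^0}(\nu)^{-1}\;C_{\psi_0}(\epsilon s,\pi^0),\qquad \zeta^4=1.
\end{equation}
Now $\pi^0$ is a level zero representation of the Siegel Levi subgroup of a unitary group over an extension of $F$, and $\nu$ is an explicit central element of that Levi subgroup. In both formulas $c=\|\nu\|^{1/2}$ if $[E:F]=2$, and $c=|\det\beta\nu|^{1/4}$ if $E=F$.

Let us compare this with earlier work. For $E=F\times F$, the hypothesis of \eqref{B} is that of \cite{JK}, and the formula corresponds to the theorem of Paskunas and Stevens \cite{PS}. For general pairs, the conductor was found in \cite{BHK}. The behaviour under tame twists, and values modulo $p$-power roots of unity in the totally wild case, are studied in \cite{BH3}; see also \cite{Kim}, and \cite{YZ,LuoS} for level zero and for some families of small depth. The group $SL_2$ is treated via types in \cite{KK,Jo}, and Asai factors of conjugate self-dual representations in \cite{AKMSS}. The factors \eqref{gammas} are known to be Artin factors \cite{CST,Shk}. This expresses them through types when the Langlands correspondence is explicit, as it is at level zero and in the essentially tame case. The main interest of \eqref{A} and \eqref{B} therefore lies in the wildly ramified case.

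The paper is organized as follows. In Section~\ref{types} we describe simple characters by chains of key polynomials, a notion borrowed from MacLane \cite{ML}. The use of a cyclic basis to make a type generic goes back to Bushnell and Henniart \cite{BH2}. As \cite{PS} points out, the proof of \cite[Lemma 2.10]{BH2} has a gap; we do not use that lemma, since we construct $\beta$ instead of prescribing it. In Section~\ref{whitt} we deform the Whittaker function of \cite{PS} through a one-parameter family which, for large values of the parameter, consists essentially of Howe vectors. In Section~\ref{LS} we write the local coefficient as an integral over hermitian matrices, in the spirit of \cite{Sh02}. We test it on the member of the family at which $\pi$ separates from its conjugate dual. A stationary phase argument, modelled on the one for Godement-Jacquet factors \cite{BF,Bu}, then localizes the integral at the Bezoutian of $\sP$ and $\sP^\sharp$. The appearance of a resultant was suggested by the orbit method \cite{NV}. Covers are not needed.

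We do not treat $p=2$, so in that case the results of \cite{JK,PS} are not contained in ours.

\section{Types and Key Polynomials}\label{types}
In this section and the next, $E$ is a field unless the contrary is stated. For $E=F\times F$, everything is to be applied to each factor.

\subsection{Simple characters}
Let $v$ be the valuation on an algebraic closure of $F$. A \emph{norm} on an $E$-space $V$ is a function $w(\sum a_ie_i)=\min(v(a_i)+c_i)$, for some basis $(e_i)$ and some $c_i\in\mathbb Q$. Up to indexing, this is a lattice sequence. We also write $w$ for the operator norm on $A=\mathrm{End}_E(V)$, and put $\a_t=\{w\ge t\}$, $\a_{t+}=\{w>t\}$. Graded objects and initial forms are denoted by $\gr$ and $\ini$. The dual of a lattice for $\psi_E\circ\tr$ is denoted by $\perp$, and $[x,y]=xy-yx$. For $c\in A$ put
\[
L(1+x)=x-\tfrac12x^2,\qquad \chi_c(g)=\psi_E(\tr cL(g)).
\]
If $t>0$, $c\in\a_{-t}$ and $g,g'\in1+\a_{t/2}$, then
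\begin{equation}\label{chi}
\chi_c(gg')=\chi_c(g)\chi_c(g')\,\psi_E(\tfrac12\tr c[g,g']).
\end{equation}

Call $\gamma\in A$ \emph{simple} if it is zero or defines a simple stratum $[w,\cdot,0,\gamma]$. Let $K=E[\gamma]$, let $B$ be its centralizer, and put $\b_t=B\cap\a_t$. Let $m=m(\gamma)\in(0,\infty]$ be $-k_0(\gamma)$, measured by $v$. The lattices $\HH^t\subset\JJ^t$ and the groups $H^t\subset J^t$ of $\gamma$ are indexed in the same way. We need the following facts. The numbers refer to \cite{BK}; for transfer and for lattice sequences see \cite[\S10]{BH1}, \cite[\S5]{BK2}, \cite[\S3]{St}, \cite[\S2]{SS}.

\begin{enumerate}[label=(S\arabic*)]
\item If $[\gamma,x]\in\a_t$, then $x\in B+\a_{t+m}$ (1.4.9).
\item For $0<t\le m/2$ one has $\JJ^t=\b_t+\JJ^{m/2}$ and $\HH^t=\b_t+\HH^{m/2+}$, and likewise for the groups. Also $\JJ^{0+}\JJ^{0+}\subset\HH^{0+}$. For $0\le t<m$, the lattice $\HH^{t/2+}$ is a bimodule over $\{x\in\a_0:[\gamma,x]\in\a_{-t}\}$ (3.1.7)--(3.1.15).
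\item For $0\le t<m/2$ one has $(\HH^{t+})^\perp=[\gamma,\JJ^{t+}]+\a_{-t}$, and $[\gamma,x]$ lies in this lattice if and only if $x\in B+\JJ^{t+}$ (3.1.16).
\item Let $\gamma'\in\gamma+\a_{-t}$ be simple, with $0<t<m(\gamma)$ and $t\le m(\gamma')$. Then $\gamma$ and $\gamma'$ have the same groups $J^{t/2}$ and $H^{t/2+}$, and on $H^{t/2+}$ their simple characters correspond under multiplication by $\chi_{\gamma'-\gamma}$ (3.1.9), (3.1.10), (3.3.18), (3.3.20).
\item A simple character $\theta$ of $H^{0+}$ is normalized by $J^{0+}$, and it transfers to every normed $K$-space. On $1+\b_{0+}$, all its transfers are obtained from one character of $1+\p_K$ through $\det_B$. Let $\overline N,M,N$ be the groups defined by an ordered orthogonal decomposition of $V$ into $K$-subspaces. Then $H^t$ and $J^t$ have Iwahori decompositions, and $\theta$ is trivial on $N$ and $\overline N$ and is the product of its transfers on $M$.
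\item For $0<t<m$, the intertwining of $\theta|_{H^{t+}}$ is $\Gamma B^\times\Gamma$, where $\Gamma=\{z\in1+\a_{m-t}:[\gamma,z]\in\a_{-t}\}J^{m/2}$ (3.3.2).
\item Suppose that simple characters for $\gamma$ and $\alpha$ agree on $H^{t+}(\gamma)=H^{t+}(\alpha)$. If $t>0$, then $H^t(\gamma)=H^t(\alpha)$. If $t=0$, then $E[\gamma]$ and $E[\alpha]$ have the same value group (3.5.1), (3.5.8), (3.5.9).
\end{enumerate}

\subsection{Key polynomials}
Let $V_n\subset E[T]$ be the space of polynomials of degree $<n$. Let $\one\in V_n$ be the constant polynomial $1$, and $\ell_n$ the coefficient of $T^{n-1}$. A monic irreducible $\phi$ of degree $d$ is a \emph{key polynomial} if $T$ is simple on $K=E[T]/(\phi)$, with the norm $v$. We write $m(\phi)$ for its invariant $m$, and identify $K$ with $V_d$. Let $\mu=\mu(\phi)$ be the largest valuation in $K$ of a monic polynomial of degree $d-1$. Thus $v(\ell_df)\ge v(f)-\mu$, and equality occurs.

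A \emph{realization} of $\phi$ is a triple $(V,w,\gamma)$ such that $\phi(\gamma)=0$ and $w$ is a $K$-norm. Define $\sigma:A\to B$ by $\tr(xb)=\ell_d(\tr_{B/K}\sigma(x)b)$ for $b\in B$. This is a $B$-bimodule map with kernel $[\gamma,A]$, and $\sigma(\a_t)=\b_{t+\mu}$ by duality. So it is a $K^\times$-multiple of a tame corestriction.

Expand $f\in E[T]$ as $\sum f_j\phi^j$ with $f_j\in V_d$. For rational $r\ge0$ put
\[
\tilde f=\sum f_jZ^j\in K[Z],\qquad w_r^\phi(f)=\min_j\big(v(f_j)+j(\mu-r)\big).
\]
For $n=dk$, the map $f\mapsto\tilde f$ makes $V_n$ a $K$-space. This is the \emph{standard realization} $(V_n,w^\phi_r,\gamma_\phi)$. A monic $\sP$ of degree $n$ is \emph{$r$-close} to $\phi$ if $w_r^\phi(\sP)=k(\mu-r)$, that is, if $v(\sP_j)\ge(k-j)(\mu-r)$ for all $j$. Let $\beta=\beta_\sP$ be multiplication by $T$ on $V_n=E[T]/(\sP)$, and let $\mathsf c\in B$ be multiplication by $Z$ on $K[Z]/(\tilde\sP)$. Division of $Tf_j$ by $\phi$ gives $\beta=\gamma_\phi+\mathsf c\mathsf e$, where $\mathsf e$ replaces each $f_j$ by the constant $\ell_d(f_j)$. Hence, for $\sP$ $r$-close to $\phi$,
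\[
\beta-\gamma_\phi\in\a_{-r},\qquad \sigma(\beta-\gamma_\phi)=\mathsf c,\qquad \gr V_n=(\gr K)[Z]/(\ini\tilde\sP).
\]

\begin{lemma}\label{reg}
Let $0\le r<m(\phi)$, let $w=w^\phi_r$, and let $\sP$ be $r$-close to $\phi$.
\begin{enumerate}[label=$(\mathrm{\alph*})$]
\item If $w([\beta,x])>w(x)-r$, then $\ini x$ is $(\gr K)[Z]$-linear. If $\ini x$ is $(\gr K)[Z]$-linear, then $w(x\one)=w(x)$.
\item For $h\in V_n$ one has $w(h(\beta))=w(h)$, and $\ini h(\beta)$ is multiplication by $\ini\tilde h$. The map $f\mapsto\tilde f$ induces a ring isomorphism $\gr E[T]\cong(\gr K)[Z]$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a), $[\gamma_\phi,x]\in\a_{w(x)-r}$, so $\ini x\in\gr B$ by (S1). Applying $\sigma$ to $[\beta,x]$ shows that $\ini x$ commutes with $Z$. An endomorphism of the cyclic module $\gr V_n$ is multiplication by its value at $\one$. This proves (a), and with $x=h(\beta)$ the first part of (b). For the last assertion take $\sP=\phi^k$ with $k$ large.
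\end{proof}

Let $0<t<m(\phi)$. A \emph{$t$-refinement} of $\phi$ is a polynomial $\phi'$, $t$-close to $\phi$, whose initial form is irreducible in $(\gr K)[Z]$ and different from $Z$.

\begin{lemma}\label{refine}
A $t$-refinement $\phi'$ is a key polynomial with $m(\phi')\ge t$, and $w_t^{\phi'}=w_t^\phi$. If $\sP$ is $r$-close to $\phi'$ and $r<t$, then $\sP$ is $t$-close to $\phi$, and its initial form for $w^\phi_t$ is a power of $\ini\phi'$.
\end{lemma}
\begin{proof}
Let $\deg\phi'=dk$. The element $\mathsf c$ attached to $\phi'$ is minimal over $K$. It generates a field of degree $k$, whose valuation on $V_{dk}$ is $w_t^\phi$. By \cite[(2.2.3)]{BK}, $\beta_{\phi'}$ is simple for this norm, generates a field of degree $dk$, and has $m\ge t$. So $v=w^\phi_t$ on $E[T]/(\phi')$, and
\[
\mu(\phi')-t=\mu+(k-1)(\mu-t)-t=w_t^\phi(\phi').
\]
By Lemma~\ref{reg}(b), $\phi'$-adic expansions are orthogonal for $w_t^\phi$. Hence the two norms agree, and the rest follows from the definitions.
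\end{proof}

\subsection{Chains}
A \emph{chain} of length $l$ consists of rational numbers $t_1>\dots>t_l>0$, of key polynomials $\phi_0=T,\phi_1,\dots,\phi_l$ with $\phi_i$ a $t_i$-refinement of $\phi_{i-1}$, and of a function $\Psi_\gamma=\Psi^{(i)}_\gamma$ on $J^{0+}(\gamma)$ for each realization $\gamma$ of each $\phi_i$. We put $t_0=\infty$, $t_{l+1}=0$, $\Psi^{(0)}=1$, and require the following.
\begin{enumerate}[label=(C\arabic*)]
\item The restrictions of the $\Psi^{(i)}_\gamma$ to $H^{0+}$ are the transfers of one simple character, and
\[
\Psi_\gamma(gg')=\Psi_\gamma(g)\Psi_\gamma(g')\,\psi_E(\tfrac12\tr\gamma[g,g']).
\]
\item If $\gamma^-\in\gamma+\a_{-t_i}$ realizes $\phi_{i-1}$ on the same normed space, then $\Psi^{(i)}_\gamma=\Psi^{(i-1)}_{\gamma^-}\chi_{\gamma-\gamma^-}$ on $J^{t_i/2}$.
\end{enumerate}
Such a $\gamma^-$ exists and can be taken to respect any given orthogonal decomposition: use the standard realization of $\phi_{i-1}$ on each line of an orthogonal $E[\gamma]$-basis. Since $J^{0+}=(1+\b_{0+})J^{t_i/2}$, induction on $i$ gives two more properties.
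\begin{enumerate}[label=(C\arabic*),start=3]
\item The values of $\Psi_\gamma$ are $p$-power roots of unity. The $\Psi_\gamma$ are compatible with isomorphisms of realizations and with adding a constant to $w$. On the dual space, $\Psi_{{}^t\gamma}({}^tg)=\Psi_\gamma(g)$.
\item For a decomposition as in (S5), the value of $\Psi_\gamma$ at a block triangular element is the product of the values at its diagonal blocks. Hence, by (C1), if $w'$ is obtained by shifting $w$ by a constant on each summand, the functions for $w$ and $w'$ agree where both are defined.
\end{enumerate}

The next lemma is a variant of the commutator formulas of \cite[\S3.2]{BK}, valid down to the level $r/2$ itself.

\begin{lemma}\label{move}
Let $\gamma,\gamma'$ realize $\phi_i$ on $(V,w)$, with $\gamma'-\gamma\in\a_{-r}$ and $0<r<t_i$. Then $\Psi_{\gamma'}=\Psi_\gamma\chi_{\gamma'-\gamma}$ on $J^{r/2}$.
\end{lemma}
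\begin{proof}
Assume $i\ge1$ and put $t=t_i$. A normed $K$-space is determined by the dimensions of its graded pieces, so $\gamma'=z^{-1}\gamma z$ for an isometry $z$. By (S1) we may take $z$ in the group $\Delta=\{z\in1+\a_{t-r}:[\gamma,z]\in\a_{-r}\}$, which normalizes $J^{r/2}$ by (S4). Put $\Phi=\Psi_\gamma\chi_\gamma^{-1}$. We must show that
\[
D(z,g)=\Phi(zgz^{-1})\Phi(g)^{-1},\qquad z\in\Delta,\ g\in J^{r/2},
\]
is identically $1$. By (C1) and \eqref{chi} it is a character in $g$. It is trivial on $J^{t/2}$, by (C2) with the same $\gamma^-$ for $\gamma$ and $z^{-1}\gamma z$. Since $zgz^{-1}g^{-1}\in J^{t/2}$, it is also multiplicative in $z$. So $\Delta'=\{z:D(z,\cdot)=1\}$ is a subgroup, normalized by $\b_0^\times$, and membership can be tested on $g\in1+\b_{r/2}$.

Pass to $V\oplus V$, and let $z=\left(\begin{smallmatrix}1&0\\y&1\end{smallmatrix}\right)\in\Delta$. By (C4), $D(z,g)=1$ for lower triangular $g$. Let $g=\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$ with $b\in\b_{r/2}$. Shift the norm on one summand by $(t-r)/2$, so that $g\in J^{t/2}$ for the new norm. Then $z$ is still an isometry, and $[\gamma,z]$ has new norm $\ge-t$. So $\Phi(zgz^{-1})=\Phi(g)$ for the new norm by (C2), and for the old one by (C4). Thus $\Delta'$ contains the lower unipotent elements of $\Delta$, and by symmetry the upper ones.

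Conjugating $z$ by $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ gives $\left(\begin{smallmatrix}1+y&-y\\y&1-y\end{smallmatrix}\right)\in\Delta'$. By its Iwahori decomposition, $\Delta'$ contains an element $\mathrm{diag}(1+y,*)$. Pairing this with $\mathrm{diag}(g,1)$ gives $D(1+y,g)=1$ on $V$.
\end{proof}

\begin{lemma}\label{extend}
Given a chain of length $i-1$ and a $t$-refinement $\phi_i$ of $\phi_{i-1}$ with $t<t_{i-1}$, the number of ways to complete these data to a chain of length $i$ is a power of $p$.
\end{lemma}
\begin{proof}
Define $\Psi'_\gamma$ on $J^{t/2}$ by the right side of (C2). By Lemma~\ref{move} it does not depend on $\gamma^-$. It satisfies the identity in (C1), by \eqref{chi}, as well as (C3) and (C4). So it is a character on $H^{t/2}$ by (S3), and it is simple on $H^{t/2+}$ by (S4).

On $V=K=E[T]/(\phi_i)$ this character is $K^\times$-invariant, and $H^{0+}=(1+\p_K)H^{t/2}$. Hence it has $[H^{0+}:H^{t/2}]$ extensions $\theta$ to $H^{0+}$, all simple by definition \cite[(3.2.1), (3.2.3)]{BK}. By Iwahori decomposition, the transfers of such a $\theta$ agree with $\Psi'_\gamma$ on $H^{t/2}$. Then $\Psi_\gamma(hg)=\theta(h)\Psi'_\gamma(g)$, for $h\in H^{0+}$ and $g\in J^{t/2}$, is the unique solution of (C1) and (C2) extending $\theta$.
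\end{proof}

\subsection{The chain of a supercuspidal representation}

\begin{lemma}\label{inter}
Let $\gamma$ realize $\phi_i$, and let $0<t<t_i$ and $c\in\a_{-t}$. If $g$ intertwines the character $\Psi_\gamma\chi_c$ of $H^t$, then $g\in\Gamma b\Gamma$ for some $b\in B^\times$, and $\ini g=\ini b$ commutes with the class of $\sigma(c)$ in $\gr_{\mu-t}B$.
\end{lemma}
\begin{proof}
The first claim is (S6). By Lemma~\ref{move} and the identity $\tr([\gamma,z]B)=0$, conjugation by $\Gamma$ does not change the restriction of our character to $1+\b_t$. There $\Psi_\gamma$ factors through $\det_B$, so $b$ intertwines $\chi_c|_{1+\b_t}$. By duality, $b(\sigma(c)+y)=(\sigma(c)+y')b$ for some $y,y'\in\b_{(\mu-t)+}$.
\end{proof}

\begin{proposition}\label{exist}
Let $\theta$ be a maximal simple character in $G$. There is a chain such that $\theta$ is conjugate to $\Psi^{(l)}|_{H^{0+}}$ for the standard realization $(V_n,w_0^{\phi_l})$. It is built one step at a time. Each step supplies $t_i$ and $\ini\phi_i$, while the lift $\phi_i$ and the functions $\Psi^{(i)}$ may be chosen freely.
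\end{proposition}
\begin{proof}
Let $\theta$ belong to the simple element $\alpha$ on $(V,w)$. We descend through the positive jumps $t$ of the filtration $\a_\bullet$. Suppose that $t<t_i$ and that, for some realization $\gamma$ of $\phi_i$ on $(V,w)$, we have $\theta=\Psi_\gamma$ on $H^{t+}(\alpha)=H^{t+}(\gamma)$. This holds with $i=0$ for large $t$. By (S7), $\theta=\Psi_\gamma\chi_c$ on $H^t$ for some $c\in\a_{-t}$. Let $\bar c$ be the class of $\sigma(c)$ in $\gr_{\mu-t}B$.

The elements that commute with $\alpha$ and normalize $\a_\bullet$ fix $\theta$, and their initial forms span $\mathrm{End}_{\gr E[\alpha]}(\gr V)$. By Lemma~\ref{inter} these initial forms commute with $\gr K$ and $\bar c$. Hence $(\gr K)[\bar c]$ lies in $\gr E[\alpha]$, so it is a graded field and $\gr V$ is free over it.

If $\bar c=0$, put $\gamma_1=\gamma$. Otherwise put $t_{i+1}=t$, let $\phi_{i+1}$ be any monic lift of the minimal polynomial of $\bar c$ over $\gr K$, and extend the chain by Lemma~\ref{extend}. Lifting a homogeneous basis writes $V$ as an orthogonal sum of shifted copies of $(V_{\deg\phi_{i+1}},w_t^{\phi_i})$, on each of which $\bar c$ acts as $Z$. Let $\gamma_1$ be the sum of the operators $\beta_{\phi_{i+1}}$; it realizes $\phi_{i+1}$.

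In either case $\sigma(\gamma_1-\gamma)$ has class $\bar c$. By (S1), $\gamma+c-\gamma_1\equiv[\gamma,y]$ modulo $\a_{(-t)+}$ for some $y\in\a_{0+}$. So the realization $\gamma'=(1+y)^{-1}\gamma_1(1+y)$ is congruent to $\gamma+c$. By Lemma~\ref{move} or (C2), $\theta=\Psi_{\gamma'}$ on $H^t$.

At the end, $\theta=\Psi^{(l)}_\gamma$ on $H^{0+}$. By (S7) and maximality, $w$ takes its finite values in one coset of $v(K^\times)$. So, up to a shift of $w$, the realization is isomorphic to the standard one.
\end{proof}

If $\gamma$ realizes $\phi$ on $V$, then $-\gamma$ realizes $\phi^\sharp=(-1)^{\deg\phi}\bar\phi(-T)$ on the conjugate space. Putting $\Psi^\sharp_{-\gamma}=\Psi_\gamma^{-1}$ defines an involution $\sharp$ on chains. It takes a chain for $\pi$ to a chain for the conjugate dual of $\pi$. For $E=F\times F$, a chain is a pair of chains over $F$, and $\sharp$ also exchanges the two. Given a chain for $\pi$, we put
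\[
\sP=\phi_l^{\,n/\deg\phi_l}.
\]
By Lemma~\ref{refine}, $\sP$ is $r$-close to $\phi_i$ whenever $t_{i+1}\le r\le t_i$, and the norm $w_r=w_r^{\phi_i}$ depends only on $r$.

\begin{proposition}\label{symm}
For each of the three kinds of $E$, one can choose a chain for $\pi$, an index $j$ and a number $r=r(\pi)$ with $t_{j+1}\le r<t_j$, such that the first $j$ steps are fixed by $\sharp$ and one of the following holds:
\begin{enumerate}[label=$(\mathrm{\roman*})$]
\item $r>0$, and the initial forms of $\sP$ and $\sP^\sharp$ for $w_r$ are coprime;
\item $r=0$ and $j=l$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $E$ be a field, and suppose that $j$ steps have been chosen, all fixed by $\sharp$. If there is no further step, we are in case (ii). If the next step has $\ini\phi_{j+1}=\ini\phi_{j+1}^\sharp$, replace $\phi_{j+1}$ by $\frac12(\phi_{j+1}+\phi_{j+1}^\sharp)$. Then $\sharp$ permutes the odd number of choices in Lemma~\ref{extend}, so it fixes one, and we continue. Otherwise put $r=t_{j+1}$. By Lemma~\ref{refine}, $\ini\sP$ and $\ini\sP^\sharp$ are powers of distinct irreducible polynomials.

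For $E=F\times F$, build chains for $\pi_1$ and $\check\pi_2$ together, making the same choices while the supplied data agree. When they first differ, or both chains end, let $r$ be the larger of the two numbers $t_{j+1}$. If $r>0$, the two initial forms are again powers of distinct irreducible polynomials, one of which may be $Z$.
\end{proof}

\section{Explicit Whittaker Functions}\label{whitt}
\subsection{A family of characters}
Fix a chain for $\pi$. Put $V=V_n$, with basis $1,T,\dots,T^{n-1}$, and $\beta=\beta_\sP$. Let $U=1+\mathfrak u$ be the upper unipotent subgroup, $\psi(u)=\psi_E(\sum u_{i,i+1})$ its standard character, and $\cP$ the mirabolic subgroup fixing $\ell_n$. For $t_{i+1}\le r\le t_i$, use the standard realization $(V,w_r,\gamma)$ of $\phi_i$ to define
\[
H_r=1+\HH_r=H^{r/2+},\qquad J_r=1+\JJ_r=J^{r/2},\qquad \Xi_r=\Psi_\gamma\chi_{\beta-\gamma}:J_r\to\mathbb C^\times,
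\]
with $J_0=J^{0+}$. By (S4) and (C2), the two definitions at $r=t_i$ agree. We have
\begin{equation}\label{cocycle}
\Xi_r(gg')=\Xi_r(g)\Xi_r(g')\,\psi(\tfrac12\omega(g,g')),\qquad \omega(x,y)=\Tr_{E/F}\tr\beta[x,y],
\end{equation}
and $\psi(\omega(\HH_r,\JJ_r))=1$. So $\theta_r=\Xi_r|_{H_r}$ is a character normalized by $J_r$. The character $\theta_0$ is the simple character of $\pi$.

Take $i$ with $r<t_i$. By Lemma~\ref{move}, applied with a small positive number if $r=0$, the function $\Xi_r$ is unchanged when $\gamma$ is replaced by any realization of $\phi_i$ in $\beta+\a_{-r}$. Consequently, if $z$ normalizes $\a_\bullet$ and $z^{-1}\gamma z\in\gamma+\a_{-r}$, then $z$ normalizes $H_r$ and $J_r$, and
\begin{equation}\label{conj}
\Xi_r(zgz^{-1})=\Xi_r(g)\,\chi_{z^{-1}\beta z-\beta}(g).
\end{equation}
In particular $\Xi_r$ is fixed by every element of $E[\beta]^\times$ that normalizes $\a_\bullet$.

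\begin{lemma}\label{onU}
One has $\Xi_r=\psi$ on $U\cap J_r$.
\end{lemma}
\begin{proof}
Since $\beta$ is a companion matrix, $\chi_\beta=\psi$ on $U$. So it suffices to show that $\Psi_\gamma=\chi_\gamma$ on $U\cap J^{0+}$ for standard realizations of $\phi_i$. The group $U$ is block triangular for $V=\bigoplus V_d\phi_i^j$, where $d=\deg\phi_i$. By (C4) we may therefore assume $n=d$. Then $J^{0+}=(1+\p_K)J^{t_i/2}$, and since $U$ fixes $\one$,
\begin{equation}\label{Udeep}
U\cap J^{0+}\subset J^{t_i/2}.
\end{equation}
Now apply (C2) with $\gamma^-=\gamma_{\phi_{i-1}}$, and induct on $i$.
\end{proof}

Let $\bJ$ be the normalizer of $\theta_0$, and write $\pi=\cInd_\bJ^G\Lambda$ with $\Lambda=\kappa\otimes\tau$ as in \cite{PS}. Here $\kappa$ extends a beta extension, and $\tau$ is trivial on $J_0$ and cuspidal. Let $\gamma=\gamma_{\phi_l}$. By Lemma~\ref{onU}, the character $\chi_\gamma$ of $U$ agrees with $\theta_0$ on $U\cap H_0$, and it is trivial on the block unipotent radical. Hence it occurs in $\kappa|_{U\cap\bJ}$ by \cite[Theorem 2.6]{PS}. On $U\cap\bJ$, the character $\chi_{\beta-\gamma}$ is inflated from a non-degenerate character of the finite unipotent group, so it occurs in $\tau$. Thus $\Lambda$ contains $\psi|_{U\cap\bJ}$.

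Let $\lambda$ be a Whittaker functional on $\pi$, and $W_\xi(g)=\lambda(\pi(g)\xi)$. By \cite[Theorem C]{PS} there is a vector $\xi_0\in\Lambda$, transforming by $\psi$ under $U\cap\bJ$, such that $W_{\xi_0}|_\cP$ is supported on $U(\cP\cap H_0)$ and
\[
W_{\xi_0}(g)=\cJ(g):=\vol(U\cap\bJ)^{-1}\int_{U\cap\bJ}\psi(u)^{-1}\tr\Lambda(gu)\,du,\qquad g\in\bJ.
\]
This is the Bessel function of $\Lambda$.

\subsection{Duality and intertwining}
In this subsection $r>0$, $w=w_r$ and $t_{i+1}\le r<t_i$. The form $\omega$ is non-degenerate on $A/E[\beta]$. Put $\cU_r=(U\cap J_r)H_r=1+\mathfrak U_r$. On this group $\Xi_r$ is a character.

\begin{lemma}\label{dual}
\begin{enumerate}[label=$(\mathrm{\alph*})$]
\item One has $E[\beta]\cap\a_{r/2+}\subset\HH_r$.
\item If $[\beta,x]\in\HH_r^\perp$ and $w(x\one)\ge r/2$, then $x\in\JJ_r$.
\item The image of $\mathfrak U_r$ in $A/E[\beta]$ is self-dual for $\psi\circ\omega$.
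\item If $g$ intertwines $\theta_r$, then $w(g\one)=w(g)$. If moreover $w(g\one-\one)\ge r/2$, then $g\in J_r$.
\end{enumerate}
\end{lemma}
\begin{proof}
By (S3), $\HH_r^\perp=[\beta,\JJ^{r/2+}]+\a_{-r/2}$. This gives (a), and it reduces (b) to the case $[\beta,x]\in\a_{-r/2}$. If $w(x)<r/2$, Lemma~\ref{reg}(a) contradicts the hypothesis on $x\one$. So $x\in\a_{r/2}$ and $[\gamma,x]\in\a_{-r/2}$, whence $x\in\JJ_r$ by (S3).

We have $A=E[\beta]\oplus\{x:x\one=0\}$. So (b) shows that the images of $\HH_r$ and $\JJ_r$ are dual, and that an element of $\mathfrak u$ lies in $\JJ_r$ as soon as its image lies in the image of $\JJ_r$. The image of $\mathfrak u$ is isotropic of half the dimension. This proves (c).

The first claim of (d) follows from Lemmas~\ref{inter} and~\ref{reg}(a). Under the second hypothesis $\ini g=1$. So $g=zg'$ with $g'\in J_r$, $z\in1+\a_{0+}$ and $[\gamma,z]\in\a_{-r}$. By \eqref{conj}, $z^{-1}\beta z-\beta\in\HH_r^\perp$, and then $[\beta,z]\in\HH_r^\perp$ by (S2). Apply (b) to $z-1$.
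\end{proof}

\subsection{Varying the parameter}
Let $r'<r$ lie in one interval $[t_{i+1},t_i]$, and let $\overline N,M,N$ belong to $V=\bigoplus V_d\phi_i^j$, with $N\subset U$. By (S2) and (S4),
\[
\JJ_r=\b_{r/2}+\sum_{1\le a\le i}\b^{(a-1)}_{t_a/2},\qquad \HH_r=\b_{r/2+}+\sum_{1\le a\le i}\b^{(a-1)}_{t_a/2+},
\]
where $\b^{(a)}$ comes from a block diagonal realization of $\phi_a$ independent of $r$. An operator $x$ from the $j$-th block to the $j'$-th has $w_r(x)=w_{r'}(x)+(j-j')(r-r')$. Together with \eqref{Udeep}, this gives
\begin{equation}\label{incl}
J_{r'}\cap N\subset H_r,\quad J_r\cap\overline N\subset H_{r'},\quad H_r\cap M\subset H_{r'},\quad J_r\cap M\cap U=J_{r'}\cap M\cap U.
\end{equation}
By (C4), $\Xi_r=\Xi_{r'}$ on $J_r\cap J_{r'}$. We write $r-$ for a sufficiently close $r'<r$. The same description gives
\[
H_r\subset H_{r-}\subset J_{r-}\subset J_r,\qquad J_{r-}\cap N=H_{r-}\cap N.
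\]
Let $\pi_r$ be the $\theta_r$-eigenspace of $\pi$, and $e_r$ the projection onto it.

\begin{proposition}\label{vectors}
For $r>0$, let $\xi_r$ be the average of $\psi(u)^{-1}\pi(u)\xi_0$ over $u\in U\cap J_r$. Then $\lambda(\xi_r)=1$, and the following hold.
\begin{enumerate}[label=$(\mathrm{\alph*})$]
\item The group $\cU_r$ acts on $\xi_r$ by $\Xi_r$.
\item The restriction of $W_{\xi_r}$ to $\cP$ is supported on $U(\cP\cap H_r)$.
\item If $\nu\in E[\beta]^\times$ and $w_r(\nu)+w_r(\nu^{-1})=0$, then $\nu\in\bJ$ and $W_{\xi_{r-}}(\nu)=\cJ(\nu)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $r'<r$ be as in \eqref{incl}. Then $\xi_r$ is the average of $\xi_{r'}$ over $J_r\cap N$. Moreover $\cU_r=(J_r\cap N)(\cU_r\cap M\overline N)$, and the second factor lies in $(U\cap J_{r'})H_{r'}$. So (a) follows one interval at a time.

Let $(\ ,\ )$ be the invariant inner product, and suppose $(\pi(g)\xi_r,\xi_r)\neq0$. Then $g$ intertwines $\Xi_r|_{\cU_r}$. If $g\one=\one$, then $g\in J_r$ by Lemma~\ref{dual}(d), so $g-1\in\mathfrak U_r+E[\beta]$ by Lemma~\ref{dual}(c). Evaluating at $\one$ and using Lemma~\ref{dual}(a) gives $g\in\cU_r$.

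The same conclusion holds for $g\in\cP$. Indeed, let $x\mapsto x^\top$ be the adjoint for the form $\ell_n(ff'\bmod\sP)$. By Lemma~\ref{reg}(b), this form makes $w_r$ self-dual up to a shift. The adjoint fixes $\beta$, so $\gamma^\top$ is a realization in $\beta+\a_{-r}$, and (C3) gives
\begin{equation}\label{top}
\Xi_r(g^\top)=\Xi_r(g).
\end{equation}
The adjoint also preserves $U$, and it exchanges $\cP$ with the stabilizer of $\one$.

It follows that $\xi_r$ defines an injection $\cInd_{\cP\cap\cU_r}^\cP\Xi_r\to\pi$. Since $\pi|_\cP\cong\cInd_U^\cP\psi$ is irreducible \cite{GK}, this is an isomorphism. So the $\Xi_r$-eigenspace of $\cP\cap\cU_r$ in $\pi$ is a line. By Lemma~\ref{onU} it contains a non-zero function supported on $U(\cP\cap H_r)$. This proves (b).

For $r'\le r$ we have $w_{r'}\ge w_r$ on $V$, hence on $E[\beta]$ by Lemma~\ref{reg}(b). So $w_{r'}(\nu)+w_{r'}(\nu^{-1})=0$, and $\nu$ fixes $\Xi_{r'}$. In particular $\nu\in\bJ$, and $\pi(\nu)$ commutes with $e_{r'}$. Let $t<t'$ be consecutive members of $\{0,r\}\cup\{t_i:t_i<r\}$, and interpret $0-$ as $0$. By \eqref{incl}, $e_{t'-}$ acts on $\pi_t$ by averaging over $J_{t'-}\cap N$. So $\lambda e_{t'-}=\lambda$ on $\pi_t$. Also $\xi_{t-}\in\pi_t$ and $e_{t'-}\xi_{t-}=\xi_{t'-}$, because $\xi_t$ is an average of $\xi_{t-}$ over a subgroup of $J_t\cap N$. Therefore
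\[
W_{\xi_{t'-}}(\nu)=\lambda(e_{t'-}\pi(\nu)\xi_{t-})=W_{\xi_{t-}}(\nu),
\]
and (c) follows.
\end{proof}

\begin{remark}
The endo-class of $\pi$ is conjugate self-dual if and only if $r(\pi)=0$. One direction is clear. Conversely, suppose that it is conjugate self-dual and that $r=r(\pi)>0$. Endo-equivalent maximal simple characters are conjugate, so the $\sharp$-image of our chain also belongs to $\pi$. By Proposition~\ref{vectors}, $\pi$ contains both $\Psi_\gamma\chi_{\beta_\sP-\gamma}$ and $\Psi_\gamma\chi_{\beta_{\sP^\sharp}-\gamma}$ on $H_r$, so these intertwine. The proof of Lemma~\ref{inter} then gives a non-zero map between $(\gr K)[Z]$-modules with coprime annihilators, which is absurd.
\end{remark}

\section{The Langlands-Shahidi Local Coefficient}\label{LS}
We now allow all three kinds of $E$. Let $\sd f=\bar f(-T)$ and $\vartheta(x)=\sd x\sd$. Let $\iota$ be transposition in the antidiagonal, and put $x^*=\vartheta\iota(x)$. Thus $x^*_{ij}=(-1)^{i+j}\bar x_{n+1-j,n+1-i}$. With the same notation in size $2n$, our group is $\mathbf G=\{g\in GL_{2n}(E):g^*g=1\}$. Its Siegel parabolic subgroup $\mathbf P$ consists of the elements $\mathrm{diag}(g,g^{*-1})n(X)$, where
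\[
n(X)=\begin{pmatrix}1&X\\&1\end{pmatrix},\qquad X\in\cX=\{X:X^*=(-1)^{n-1}X\}.
\]
We use the generic character $\psi(u)\psi(X_{n1})$, the self-dual measure $dX$, and the standard representative $\mathsf w_0=\left(\begin{smallmatrix}&1\\(-1)^n&\end{smallmatrix}\right)$. For $f$ in the normalized induction of $\pi\otimes\|\cdot\|^s$, put
\[
A(s)f(g)=\int_\cX f(\mathsf w_0^{-1}n(X)g)\,dX,\qquad \Omega(f)=\int_\cX\lambda(f(\mathsf w_0^{-1}n(X)))\psi(-X_{n1})\,dX.
\]
The second integral is stable: it may be taken over any sufficiently large lattice preserved by a suitable compact open subgroup of $U$ \cite[\S2]{CS}. Define $\Omega$ by the same formula on the target of $A(s)$. Then the local coefficient is given by $\Omega=C_\psi(s,\pi)\,\Omega\circ A(s)$. It is rational in $q^{-s}$, where $q=|\o_F/\p_F|$, so we may assume $0<\Re(s)<1/n$.

\subsection{An integral over hermitian matrices}
Let $d^\times X=\delta_{\mathbf P}^{-1/2}(X)dX$; it is invariant under $X\mapsto g^*Xg$. We realize the invariant inner product as $(\xi,\xi')=\int_{U\backslash\cP}W_\xi\overline{W_{\xi'}}$. Let $\varpi$ be a uniformizer of $F$.

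\begin{proposition}\label{integral}
For all $\xi,\xi'\in\pi$ and every lattice $\cX_1\subset\cX$,
\[
\lim_{a\to\infty}\int_{\varpi^{-a}\cX_1}(\pi(X)\xi,\xi')\|X\|^s\psi(-X_{n1})\,d^\times X=C_\psi(s,\pi)^{-1}\int_{U\backslash\cP}W_\xi(g^{*-1})\overline{W_{\xi'}(g)}\,\|g\|^{-2s}dg.
\]
\end{proposition}
\begin{proof}
On $\cX\cap G$, the matrix coefficient has compact support modulo $F^\times$. Integrate first along $F^\times X$. The result is $O(|X_{n1}|^{-n\Re(s)})$ uniformly in $a$, and it is eventually constant if $X_{n1}\neq0$. By dominated convergence, the limit $\mathcal B(\xi,\xi')$ exists and is independent of $\cX_1$. For $g\in\cP$, the substitution $X\mapsto gXg^*$ preserves $X_{n1}$. So $\mathcal B(\xi,\cdot)$ is smooth under $\cP$. It is therefore integration against a function $\Phi_\xi\in\mathrm{Ind}_U^\cP\psi$, and $\Phi_\xi(g)=\|g\|^{-2s}\Phi_{\pi(g^{*-1})\xi}(1)$. It remains to show that $\Phi_\xi(1)=C_\psi(s,\pi)^{-1}\lambda(\xi)$.

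Let $f$ be supported in the big cell, with $f(\mathsf w_0^{-1}n(Y))$ equal to $\xi$ on a small lattice $\cX_0$ and zero elsewhere. For invertible $Y$ and $X=(-1)^{n-1}Y^{-1}$,
\[
\mathsf w_0^{-1}n(Y)\mathsf w_0^{-1}=\begin{pmatrix}X&*\\&Y\end{pmatrix}\mathsf w_0^{-1}n(-X).
\]
Hence $A(s)f(\mathsf w_0^{-1}n(Y))=\int_{Y+\cX_0}\|X\|^s\pi(X)\xi\,d^\times X$. For suitable $\cX_1$ and all large $a$, the vector
\[
\xi^a=\int_{\varpi^{-a}\cX_1}\|X\|^s\psi(-X_{n1})\pi(X)\xi\,d^\times X
\]
thus satisfies $\lambda(\xi^a)=C_\psi(s,\pi)^{-1}\lambda(\xi)$. The functions $W_{\xi^a}|_\cP$ are all fixed by one open subgroup of $\cP$, and they converge weakly to $\Phi_\xi$. So they converge pointwise.
\end{proof}

\subsection{Stationary phase}
Choose the chain as in Proposition~\ref{symm}. From now on $r=r(\pi)$, $w=w_r$, $\phi=\phi_j$, $\gamma=\gamma_\phi$, $n=dk$ with $d=\deg\phi$, and $\rho=k(\mu-r)$. If $E=F\times F$, then $v$ and $w$ denote minima over the two factors. Define a symmetric bilinear form on $V$ by
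\[
\langle f,f'\rangle=\ell_n(ff'\bmod\sP)\quad(r>0),\qquad \langle f,f'\rangle=\sum_i\ell_d(f_if'_{k-1-i}\bmod\phi)\quad(r=0).
\]
In both cases $v\langle f,f'\rangle\ge w(f)+w(f')-\rho-r$, and the induced pairing on $\gr V$ is perfect. The adjoint $\top$ satisfies \eqref{top}; for $r=0$ this holds because $\gamma^\top=\gamma$. Define $\su\in U$ by $\langle T^{n-a},\su T^{b-1}\rangle=\delta_{ab}$. Then $\iota(\su)=\su$ and $x^\top=\su\iota(x)\su^{-1}$. Put
\[
\cA=\cX\su^{-1},\qquad x^\dagger=\vartheta(x^\top)=(\su^{-1}x\su)^*,\qquad h_x(f,f')=(-1)^{n-1}\overline{\langle f,\sd xf'\rangle}.
\]
Then $h_x(g\one,g'\one)=(g^\dagger xg')_{n1}$. The set $\cA$ consists of those $x$ for which $h_x$ is hermitian. It is stable under $x\mapsto g^\dagger xg$, as is the measure $d^\times x$ it inherits from $\cX$.

Since the first $j$ steps are fixed by $\sharp$, the map $\sd$ is an isometry, $\vartheta(\gamma)=-\gamma$ and $\Psi_\gamma\circ\vartheta=\Psi_\gamma^{-1}$. Also $\vartheta(\beta)=-\beta_{\sP^\sharp}$, and $\beta-\beta_{\sP^\sharp}$ is the operator $f\mapsto\ell_n(f)(\sP^\sharp-\sP)$. With \eqref{top}, this gives
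\[
\Xi_r(g^\dagger)\Xi_r(g)=\psi_E\big(\langle L(g)\one,\sP^\sharp-\sP\rangle\big),\qquad g\in J_r.
\]
Put $x_0=\epsilon^{-1}\sP^\sharp(\beta)$, which is zero if $r=0$. Then $\epsilon x_0\one=\sP^\sharp-\sP$, and $\sd$ multiplies this polynomial by $(-1)^{n-1}$. Writing $\mathrm t(a)=a+\bar a$, we obtain
\begin{equation}\label{dagger}
\Xi_r(g^\dagger)\Xi_r(g)=\psi\big(\mathrm t\,h_{x_0}(L(g)\one,\one)\big).
\end{equation}

Let $\mathsf m(x)=(\pi(x)\xi_{r-},\xi_r)/(\xi_r,\xi_r)$. By Proposition~\ref{vectors}(b), $\mathsf m(x)=W_{\xi_{r-}}(x)$ whenever $x$ normalizes $\theta_r$. If $r=0$, then $\mathsf m$ is $\cJ$ extended by zero.

\begin{lemma}\label{phase}
Let $\cA^\circ=\{x\in\cA:w(x\one-x_0\one)\ge\rho+r/2\}$. Then
\[
C_\psi(s,\pi)^{-1}=\psi(\su)\int_{\cA^\circ}\mathsf m(x)\,\|x\|^s\,\psi(-h_x(\one,\one))\,d^\times x.
\]
\end{lemma}
\begin{proof}
Apply Proposition~\ref{integral} with $\xi=\pi(\su^{-1})\xi_{r-}$, $\xi'=\xi_r$ and $\cX_1=\cX\cap\a_0\su$. The elements of $\cP\cap H_r$ are the $g^\dagger$ with $g\in H_r$ and $g\one=\one$. For these, \eqref{dagger} gives
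\[
W_\xi((g^\dagger)^{*-1})=W_{\xi_{r-}}(\su^{-1}g^{-1})=\psi(\su)^{-1}\theta_r(g^\dagger).
\]
By the support of $W_{\xi_r}|_\cP$, we get the stated formula with $\cA^\circ$ replaced by $\cA\cap\varpi^{-a}\a_0$, in the limit $a\to\infty$.

On the support of $\mathsf m$ we have $w(x\one)=w(x)$. This is Lemma~\ref{dual}(d) if $r>0$, and it is clear if $r=0$. Fix $b<r/2$, and consider the part of the support where $w(x\one-x_0\one)=\rho+b$. There $w(x)\ge\rho+\min(b,0)$. Note that
\begin{equation}\label{ineq}
r-2b+\min(b,0)>0.
\end{equation}
Hence this part is stable under $x\mapsto g^\dagger xg$ for $g\in H_r\cap(1+\a_{r-b})$. By Lemma~\ref{dual}(a), or by (S2) if $r=0$, the vector $f=g\one-\one$ is uniformly distributed over $\{w\ge r-b\}$. By \eqref{dagger}, the substitution multiplies the integrand by
\[
\psi\big(-\mathrm t\,h_{x-x_0}(f,\one)\big)\,\psi(-h_x(f,f)).
\]
The second factor is $1$ by \eqref{ineq}. The first is a non-trivial character of $f$, because the graded pairing is perfect. So this part contributes zero.
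\end{proof}

\subsection{The case $r>0$}
Put $\nu=x_0$. By Proposition~\ref{symm} and Lemma~\ref{reg}(b), $\ini\nu$ is invertible of degree $\rho$. So $\nu$ fixes $\Xi_r$, and Proposition~\ref{vectors}(c) applies to it.

\begin{lemma}\label{bez}
The form $h_\nu$ is hermitian, and $\psi(\su)\psi(-h_\nu(\one,\one))=\psi_E(-n\tr\beta)$.
\end{lemma}
\begin{proof}
Encode a matrix $X$ by $X(T,S)=\sum X_{ab}T^{a-1}S^{n-b}$. Then $\cX$ is defined by $X(T,S)=\bar X(-S,-T)$. Euler's formula for the dual basis gives $\su(T,S)=(\sP(T)-\sP(S))/(T-S)$. Multiplying by $\sP^\sharp(T)$ and reducing modulo $\sP(T)$, we find the Bezoutian
\[
\epsilon\,(\nu\su)(T,S)=\frac{\sP(T)\sP^\sharp(S)-\sP(S)\sP^\sharp(T)}{T-S},
\]
which has the required symmetry. The $n-1$ superdiagonal entries of $\su$ equal $-\tr\beta$. Finally, $h_\nu(\one,\one)=\epsilon^{-1}\ell_n(\sP^\sharp-\sP)=\Tr_{E/F}\tr\beta$.
\end{proof}

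Let $z^\ddagger=\nu^{-1}z^\dagger\nu$ be the adjoint for $h_\nu$. It acts on the $\o_F/\p_F$-space $\mathsf V=\JJ_r/\HH_r$, as does the form $\omega$. Let $\mathsf L_1$ and $\mathsf L_2$ be the images in $\mathsf V$ of $\nu^{-1}\mathfrak U_r\nu$ and $\mathfrak U_{r-}$. On
\[
\mathsf Y=\{z\in\mathsf L_1+\mathsf L_2:z^\ddagger=z\}
\]
define a quadratic form by
\[
Q(z)=\tfrac12\big(h_\nu(z\one,z\one)+\omega(z_1,z_2)\big)\bmod\p_F,\qquad z=z_1+z_2,\ z_i\in\mathsf L_i.
\]
This is well defined because the $\mathsf L_i$ are isotropic. It depends only on the polynomials of the chain, and not on its characters. Put $\mathfrak g(Q)=\ph\sum_{z\in\mathsf Y}\psi(Q(z))$, a fourth root of unity.

\begin{theorem}\label{main1}
Suppose that $r(\pi)>0$, and let $\nu=\epsilon^{-1}\sP^\sharp(\beta)$. Then $\nu\in\bJ$, $\cJ(\nu)\neq0$, and for some $c>0$,
\[
C_\psi(s,\pi)=c\,\|\nu\|^{-s}\,\mathfrak g(Q)\,\psi_E(n\tr\beta)\,\ph\cJ(\nu)^{-1}.
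\]
\end{theorem}
\begin{proof}
By Lemma~\ref{dual}(d), the integrand of Lemma~\ref{phase} is supported on the elements $x=\nu y$ with $y=1+z\in J_r$ and $z^\ddagger=z$. The measure becomes a Haar measure in $z$. For such $y$ we have $\Xi_r(y^\dagger)=\Xi_r(y)$. Taking square roots of odd order in \eqref{dagger} gives
\[
\Xi_r(y)=\psi\big(h_\nu(\one,z\one)-\tfrac12h_\nu(z\one,z\one)\big).
\]
Put $W=W_{\xi_{r-}}$. By Lemma~\ref{bez},
\[
C_\psi(s,\pi)^{-1}=\|\nu\|^s\psi_E(-n\tr\beta)\int W(\nu y)\,\Xi_r(y)^{-1}\,\psi\big(-\tfrac12h_\nu(z\one,z\one)\big)\,dz.
\]
On $J_r$, the function $y\mapsto W(\nu y)$ transforms by $\Xi_r$ under $\nu^{-1}\cU_r\nu$ on the left, and under $\cU_{r-}$ on the right. So if $z$ has class $z_1+z_2\in\mathsf L_1+\mathsf L_2$, then \eqref{cocycle} and Proposition~\ref{vectors}(c) give
\[
W(\nu y)\,\Xi_r(y)^{-1}=\cJ(\nu)\,\psi(-\tfrac12\omega(z_1,z_2)).
\]

The two equivariances also show that $W(\nu y)=0$ unless $z$ is orthogonal to $\mathsf L_1\cap\mathsf L_2$. Let $\mathsf R$ be the image of $E[\beta]\cap\JJ_r$ in $\mathsf V$. By Lemma~\ref{dual}(c), the orthogonal of $\mathsf L_i$ is $\mathsf L_i+\mathsf R$. Since $w_{r-}\ge w_r$ on $E[\beta]$, Lemma~\ref{dual}(a) at $r-$ gives $\mathsf R\subset\mathsf L_2$. So $\mathsf L_2$ is its own orthogonal, and the orthogonal of $\mathsf L_1\cap\mathsf L_2$ is $\mathsf L_1+\mathsf L_2$.

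The integral is therefore a positive multiple of $\cJ(\nu)\sum_{\mathsf Y}\psi(-Q(z))$. It is non-zero, since $C_\psi(s,\pi)^{-1}$ is.
\end{proof}

\subsection{The case $r=0$}
Assume that $\pi$ is not of level zero. Now $\sP=\phi^k$, and $\sd$ induces a non-trivial involution of $K=E[T]/(\phi)$. Let $K_0$ be its fixed field. Choose a monic $\delta$ of degree $d-1$ with $v(\delta)=\mu$; by averaging we may assume $\delta^\sharp=\delta$. Put
\[
\nu=\epsilon^{-1}\delta^k\in K^\times,\qquad \psi_0(a)=\psi(\epsilon^{-1}\ell_d(\delta a)),\quad a\in K_0.
\]
The character $\psi_0$ has level one. Identify $B$ with $M_k(K)$ through the $K$-basis $\delta^{-i}\phi^i$, $0\le i<k$. These vectors have norm $0$, and $\sd$ multiplies the $i$-th by $(-1)^i$. The definitions give the following.
\begin{itemize}
\item On $B$, the map $\dagger$ is the involution $*$ of size $k$ for $K/K_0$.
\item On $U\cap B$, the character $\psi$ is the standard one attached to $\psi_0\circ\Tr_{K/K_0}$.
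\item One has $\vartheta(\su)=\su$. Hence $\psi(\su)=\psi(\su)^{-1}=1$ and $\cA=\{x:x^\dagger=(-1)^{n-1}x\}$.
\item One has $\cA\cap B=\nu\cX_K$, where $\cX_K$ is the analogue of $\cX$ for $K/K_0$, and $\psi(h_{\nu X}(\one,\one))=\psi_0(X_{k1})$ for $X\in\cX_K$.
\end{itemize}

In the factorization $\Lambda=\kappa\otimes\tau$ we take $\kappa$ unitary; it may be twisted by unitary characters of $\bJ/J_0$. We have $\cJ=\cJ_\kappa\cJ_\tau$, where $\cJ_\kappa$ is the matrix coefficient of the unit $\psi$-eigenvector of $U\cap J_0$ in $\kappa$. The function $\cJ_\tau$ is the Bessel function of the level zero representation $\pi^0=\cInd_{\bJ\cap B}^{B^\times}\tau$ of $GL_k(K)$. By averaging, every coset of $J_0$ in $\bJ$ that meets $\cA$ contains some $b\in\cA\cap B$. For such $b$ put
\[
S(b)=\int_{\cA\cap bJ_0}\cJ_\kappa(x)\,d^\times x.
\]

\begin{lemma}\label{kappa}
One can choose $\kappa$, depending only on the chain, so that
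\[
S(b)=(c\zeta)^{-1}\vol(\cA\cap B\cap bJ_0)
\]
with $c>0$ and $\zeta^4=1$ independent of $b$. The volume refers to the invariant measure on $\cX_K$.
\end{lemma}
\begin{proof}
Let $\eta=\kappa|_{J_0}$. The involution $g\mapsto g^{\dagger-1}$ preserves $\theta_0$ and $(U,\psi)$. So there is a unitary operator $\mathsf T$ fixing the eigenvector above, with $\mathsf T^2=1$ and $\eta(g^\dagger)\mathsf T\eta(g)=\mathsf T$. By Schur's lemma,
\[
\int_{\cA\cap bJ_0}\kappa(x)\,d^\times x=S(b)\mathsf T.
\]

We first find $|S(b)|$. If $x$ and $xg$ lie in $\cA\cap\bJ$, with $g\in H_0$, then $g^\dagger x=xg$, so $\theta_0(g)=\theta_0(g)^{-1}=1$. Thus $\kappa$ is constant on the intersection of $\cA$ with each $H_0$-coset. Its values on distinct cosets in $bJ_0$ are orthogonal for the trace form. Hence
\[
|S(b)|^2=\vol(\cA\cap bH_0)\vol(\cA\cap bJ_0).
\]
By (S3), the images of $\cA\cap b\HH_0$ and $\cA\cap b\JJ_0$ in $\cA/\cA\cap B$ are dual for the symplectic form $\Tr_{E/F}\tr\gamma[b^{-1}x,b^{-1}x']$. The volume form of this symplectic form and the quotient of the two invariant volume forms depend algebraically on $b$. Both are equivariant under $b\mapsto g^\dagger bg$, $g\in B^\times$, and this action is geometrically transitive. So the ratio of the two measures is constant, and $|S(b)|$ is as claimed.

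Next, $\kappa(g^\dagger)\mathsf T\kappa(g)=\chi(g)\mathsf T$ for a character $\chi$ of $\bJ/J_0$, and $\chi(g^\dagger)=\chi(g)$. The character group of $\bJ/J_0$ is $p$-divisible and $\dim\eta$ is a power of $p$. So we may assume that $\det\kappa$ has $p$-power order. Then so does $\chi$, and twisting $\kappa$ by $\chi^{-1/2}$ makes $\chi$ trivial (compare \cite{Se}). Now $S(g^\dagger bg)=S(b)$ for $g\in\bJ\cap B$. Taking $g=b^{-1}$ gives
\[
\overline{S(b)}=S(b^{-1})=\kappa(-1)^{n-1}S(b).
\]
Thus $\ph S(b)$ is a fixed fourth root of unity times a sign, and the sign depends only on the orbit of $b$.

The orbits are the classes of modular hermitian lattices of rank $k$, up to scaling by norms. There is one if $K/K_0$ is split. If $K/K_0$ is unramified there are two, distinguished by the parity of the scale. If it is ramified, there are two of even scale, distinguished by the residual discriminant, and for even $k$ one of odd scale. In each case, any sign function on the orbits is a multiple of the restriction of a character of $\bJ/J_0$ of order dividing $4$. Twist $\kappa$ by its inverse.
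\end{proof}

\begin{theorem}\label{main2}
Suppose that $r(\pi)=0$ and that $\pi$ is not of level zero. With $\kappa$, $c$, $\zeta$ as in Lemma~\ref{kappa} and $\nu=\epsilon^{-1}\delta^k$,
\[
C_\psi(s,\pi)=c\,\|\nu\|^{-s}\,\zeta\,\omega_{\pi^0}(\nu)^{-1}\,C_{\psi_0}(\epsilon s,\pi^0).
\]
The local coefficient on the right is taken in the group $U_{k,k}$ of $K/K_0$.
\end{theorem}
\begin{proof}
In Lemma~\ref{phase}, the integral runs over $x\in\cA\cap\bJ$ with $w(x)\ge\rho=v(\nu)$. There $\psi(-h_x(\one,\one))$ and $\cJ_\tau(x)$ are constant on $J_0$-cosets. Lemma~\ref{kappa} therefore gives
\[
C_\psi(s,\pi)^{-1}=(c\zeta)^{-1}\omega_{\pi^0}(\nu)\|\nu\|^s\int_{\cX_K\cap\bJ\cap\b_0}\cJ_\tau(X)\|X\|^s\psi_0(-X_{k1})\,d^\times X.
\]
Here $\|X\|$ is the $\epsilon$-th power of the corresponding quantity for $K/K_0$. By Lemma~\ref{phase} for $\pi^0$, whose chain has length zero, the integral is $C_{\psi_0}(\epsilon s,\pi^0)^{-1}$.
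\end{proof}

\subsection{Root numbers and the Plancherel constant}
So far the argument has been purely local. To name the positive constant $c$, we use the fact that each $\gamma$-factor in \eqref{gammas} has absolute value $1$ at the centre of symmetry \cite{Sh90,Lo}. For $E=F$ and $\pi$ of positive level we also use $|\gamma(s,\pi,\psi)|=|\det\beta|^{1/2-\Re(s)}$ \cite{Bu}. Evaluate Theorems~\ref{main1} and~\ref{main2} at $s=1/(2\epsilon)$. On the imaginary axis, the Plancherel constant $\boldsymbol\mu(s,\pi)$ equals $|C_\psi(s,\pi)|^2$ \cite{Sh81}. We obtain the following.

\begin{corollary}
In both theorems, $c=\|\nu\|^{1/2}$ if $[E:F]=2$, and $c=|\det\beta\nu|^{1/4}$ if $E=F$. The Plancherel constant is $c^2$ if $r(\pi)>0$, and $c^2\boldsymbol\mu(\epsilon s,\pi^0)$ if $r(\pi)=0$.
\end{corollary}

A tame twist of $\pi$ has the same chain. So Theorem~\ref{main1} identifies the element that governs tame twists, of the kind considered in \cite{BH3}, as a resultant.

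\begin{corollary}
If $r(\pi)>0$ and $\chi$ is a tamely ramified character of $E^\times$, then
\[
C_\psi(s,\chi\pi)=\chi\big(\epsilon^{-n}\det(\beta\otimes1+1\otimes\bar\beta)\big)^{-1}C_\psi(s,\pi).
\]
\end{corollary}

Finally, take $E=F$. Two copies of a chain for $\pi$ form a chain for $\pi\otimes\pi$ over $F\times F$ with the same $r$. Since $\gamma(s,\pi\times\pi,\psi)$ is the product of the exterior and symmetric square factors, the two theorems determine both of these, given the Godement-Jacquet factor. When $r>0$, the element $\nu$ for the pair is $(2\nu,2\nu)$, and the outcome is as follows.

\begin{corollary}
Let $\pi$ be a unitary supercuspidal representation of $GL_n(F)$ whose endo-class is not self-dual. Put $\nu=\frac12\sP^\sharp(\beta)$, and let $Q$ and $Q'$ be the quadratic forms of $\pi$ and $\pi\otimes\pi$. Then
\begin{align*}
\varepsilon(\tfrac12,\pi,\wedge^2,\psi)&=\mathfrak g(Q)\,\varepsilon(\tfrac12,\pi,\psi)^{-1}\,\psi(n\tr\beta)\,\ph\cJ(\nu)^{-1},\\
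\varepsilon(\tfrac12,\pi,\mathrm{Sym}^2,\psi)&=\mathfrak g(Q')\mathfrak g(Q)^{-1}\,\varepsilon(\tfrac12,\pi,\psi)\,\psi(n\tr\beta)\,\ph\cJ(4\nu)^{-1}.
\end{align*}
\end{corollary}

\begin{remark}
Suppose that $n$ is odd and that $\pi$ has normalized level $a/n$, with $a$ odd and prime to $n$. We allow $p$ to divide $n$. Then $r=t_1$, $\JJ_r=\HH_r$, and $\Lambda$ is a character. Since $\varepsilon(\frac12,\pi,\psi)=\Lambda(\beta)^{-1}\psi(\tr\beta)$, the first formula becomes
\[
\varepsilon(\tfrac12,\pi,\wedge^2,\psi)=\Lambda\big(-\sP(-\beta)/2\beta\big)^{-1}\,\psi\big((n-1)\tr\beta\big).
\]
\end{remark}

\end{document}
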